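\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\St}{{\rm St}}
\newcommand{\CB}{{\rm CB}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\rank}{{\rm rank}\,}
\newcommand{\II}{{\mathbf I}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Db}{\overline{D}}
\newcommand{\lin}[1]{\langle #1\rangle}

\title[Rognes' connectivity conjecture]{On Rognes' connectivity conjecture for the Gaussian and Eisenstein integers}
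\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Rognes' connectivity conjecture in rank $4$ for the Gaussian and the Eisenstein integers, by relating the bar complex of the Steinberg monoid with symbols of iterated integrals.
More generally, we show that the common basis complex of rank $n$ over these rings is $n$-connected for every $n\ge4$.
Together with recent counterexamples, this determines the Euclidean imaginary quadratic rings for which the conjecture holds up to rank $4$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The subject of this paper is the common basis complex $\CB_n(R)$ of a principal ideal domain $R$.
Its vertices are the non-zero proper summands of $R^n$, and a finite set of summands is a simplex if all of them are spanned by subsets of one basis of $R^n$.
The complex was introduced by Rognes~\cite{R}, who filtered the algebraic $K$-theory spectrum of $R$ by rank and identified the $n$-th quotient with the homotopy orbits of ${\rm GL}_n(R)$ on $\Sigma^\infty\Sigma\CB_n(R)$.
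He showed that the homology of $\CB_n(R)$ vanishes above degree $2n-3$, and made the following prediction for Euclidean rings (and also for local rings).

\begin{conjecture}\label{1_1}
If $R$ is Euclidean, then $\CB_n(R)$ is $(2n-4)$-connected.
\end{conjecture}

For fields this is a theorem of Miller, Patzt and Wilson~\cite{MPW}, which builds on work of Galatius, Kupers and Randal-Williams.
For number rings it can fail.
Recall that the ring of integers of $\Q(\sqrt d)$, with $d<0$ squarefree, is Euclidean exactly when $d=-1,-2,-3,-7,-11$.
Br\"uck, Miller and Piterman~\cite[Theorem~1.3]{BMP} have proved that for each of $d=-2,-7,-11$ the conjecture is false for some $n\in\{3,4\}$.
For the two remaining rings, the Gaussian integers $\Z[i]$ and the Eisenstein integers $\Z[\omega]$, it was known only for $n\le3$ (see \cite[\S1]{BMP}).
The case $n=3$ rests on the presentation of the Steinberg module due to Kupers, Miller, Patzt and Wilson~\cite{KMPW}.
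We settle the case $n=4$.

We work with the bar complex of the Steinberg monoid of Miller, Nagpal and Patzt~\cite{MNP}, whose homology controls that of $\CB_n(R)$ (see \S2.3).
Its top homology $T(M)$ at a free module $M$ consists of the combinations of words in lines of $M$ which satisfy an integrability condition.
Symbols of iterated integrals give explicit elements of $T(M)$.
Charlton, Radchenko and Rudenko~\cite[Conjecture~3]{CRR} expect that such polylogarithmic elements span $T(M)\otimes\Q$ when $R=\Z$.
Our first result (\S3) is an integral analogue of their conjecture in low rank.

\begin{theorem}\label{1_2}
Let $M$ be a free module of rank at most $3$ over $\Z[i]$ or $\Z[\omega]$.
Then $T(M)$ is spanned over $\Z$ by shuffle products of the elements $I(x_0,\ldots,x_r)$ of Definition~\ref{3_1}.
\end{theorem}

These generators are useful because each of them depends on at most four points, and any four points of the torus $\C/\Z[i]$ or $\C/\Z[\omega]$ lie in an open disc of diameter $1$.
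This is what a Euclidean algorithm on the bar complex requires, and it leads to our second and main result (\S4).

\begin{theorem}\label{1_3}
Let $\OO=\Z[i]$ or $\Z[\omega]$.
For every $n\ge4$ the complex $\CB_n(\OO)$ is $n$-connected.
In particular, Conjecture~\ref{1_1} holds for $\OO$ and $n=4$.
\end{theorem}

Combining Theorem~\ref{1_3} with the results quoted above, we obtain the following.

\begin{corollary}\label{1_4}
A Euclidean ring of integers of an imaginary quadratic field satisfies Conjecture~\ref{1_1} for all $n\le4$ if and only if it is $\Z[i]$ or $\Z[\omega]$.
\end{corollary}

For $n\ge5$ Theorem~\ref{1_3} falls short of the predicted bound, and Conjecture~\ref{1_1} remains open for these two rings.

The proofs use no machine computation.
Filtering by the size of one coordinate is a method of Maazen~\cite{M}, developed in \cite{CP} and \cite{KMPW}.
Residue maps are used in \cite{CRR} to reprove the theorems of Ash--Rudolph and Bykovski\u{\i} over $\Z$.
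We apply these two tools to the bar complex itself.

The paper is arranged as follows.
Section~2 recalls Steinberg modules and their relation with $\CB_n(R)$.
In Section~3 we study the elements $I(x_0,\ldots,x_r)$ and prove Theorem~\ref{1_2}, and in Section~4 we deduce Theorem~\ref{1_3}.
An elementary lemma on lattice points in the unit disc is left to the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Steinberg modules}

Throughout, $\OO$ is $\Z[i]$ or $\Z[\omega]$, and $F\subset\C$ is its field of fractions.
We put $\zeta=e^{\pi i/3}$ and $D=\{t\in\C\mid |t|<1\}$.
Every coset of $\OO$ in $\C$ meets $D$.
A lattice is a free $\OO$-module of finite rank, and a line is a summand of rank $1$.
The line generated by a primitive vector $x$ is written $\lin{x}$.

For a lattice $U$ of rank $r$, the Steinberg module $\St(U)$ is the top reduced integral homology of the Tits building of $U\otimes F$, and $\St(U)=\Z$ for $r\le1$.
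It is a free abelian group, spanned by the apartment classes $[\ell_1,\ldots,\ell_r]$ of lines which span $U\otimes F$.
These classes are alternating.
For $r=2$ we may write $[\ell,\ell']=\ell-\ell'$ in the free abelian group on the lines, so that we have the three-term relation
\begin{equation}\label{eq2_1}
[\ell_1,\ell_2]+[\ell_2,\ell_3]+[\ell_3,\ell_1]=0.
\end{equation}

Let $X$ be a set of lines of a lattice $M$.
For a summand $U$ of $M$, denote by $\St^X(U)\subset\St(U)$ the span of the apartment classes all of whose lines are in $X$.
This is the component at the flat $U$ of the Orlik--Solomon algebra of $X$.
The deletion--restriction theorem \cite[Theorem~3.65]{OT}, which extends to infinite $X$ by taking direct limits, has the following consequence.

\begin{proposition}\label{2_1}
Let $z\in X$ be contained in $U$, and suppose that every line of $U/z$ is the image of a line in $X$.
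Then there is an exact sequence
\[ 0\longrightarrow\St^{X\setminus\{z\}}(U)\longrightarrow\St^X(U)\overset{\Res}{\longrightarrow}\St(U/z)\longrightarrow0, \]
where $\Res[\ell_1,\ldots,\ell_{r-1},z]$ is the apartment class of the images of $\ell_1,\ldots,\ell_{r-1}$.
\end{proposition}

\subsection{Notations}

The summands of $M$, together with an absorbing element $*$, form a commutative monoid.
The product of $U_1$ and $U_2$ is $U_1\oplus U_2$ if the sum is direct and is a summand of $M$, and it is $*$ otherwise.
We regard
\[ \St^X=\bigoplus_U\St^X(U) \]
as a ring graded by this monoid, with no component of degree $*$, in which apartment classes are multiplied by concatenation.
It is graded commutative with respect to the rank.
Tensor products and Tor groups inherit the grading, and we only look at their components in degrees other than $*$.

The reduced bar complex $B(\St^X)$ has the components
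\[ B_s(\St^X)(U)=\bigoplus_{\substack{U=U_1\oplus\cdots\oplus U_s\\ U_j\neq0}}\St^X(U_1)\otimes\cdots\otimes\St^X(U_s), \]
and its differential is the alternating sum of the products of adjacent factors.
We denote its homology by
\[ T^X_s(U)=\Tor_s^{\St^X}(\Z,\Z)(U), \]
and put $T^X(U)=T^X_{r}(U)$, where $r=\rank U$.
The superscript is dropped when $X$ is the set of all lines.

Thus an element of $T^X(U)$ is an integral combination of words $\ell_1\cdots\ell_r$, with $\ell_j\in X$ and $U=\ell_1\oplus\cdots\oplus\ell_r$, subject to the following condition: for each $j$ it becomes zero when $\ell_j\ell_{j+1}$ is replaced by $[\ell_j,\ell_{j+1}]\in\St(\ell_j\oplus\ell_{j+1})$.
The usual shuffle product $\sh$ of words, without signs, maps $T^X(U_1)\otimes T^X(U_2)$ to $T^X(U_1\oplus U_2)$.

\subsection{Relation with the common basis complex}

The next statement is the combination of Theorem~2.8 and Propositions~2.9, 2.10 and 3.2 of \cite{BMP}.
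These are based on \cite{MPW}, \cite{BPW} and work of Piterman and Welker.

\begin{proposition}\label{2_2}
For $n\ge2$ the group $\widetilde H_j(\CB_n(\OO);\Z)$ is isomorphic to a direct summand of $T_{j-n+3}(\OO^n)$.
\end{proposition}

To pass from homology to homotopy we use the following known fact, whose short proof we include.

\begin{lemma}\label{2_3}
For $n\ge3$ the complex $\CB_n(\OO)$ is simply connected.
\end{lemma}
\begin{proof}
The full subcomplex on the lines is a retract of the complex of partial bases of $\OO^n$, which is $(n-2)$-connected by Maazen~\cite{M}.
Every vertex of $\CB_n(\OO)$ is a line or is adjacent to one.
So it is enough to move a given edge loop into this subcomplex.
Using a common basis, replace each edge $U,U'$ by a path $U,\ell,\ell',U'$ with lines $\ell\subset U$ and $\ell'\subset U'$.
Now each vertex $U$ of rank at least $2$ sits between two lines contained in $U$.
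Each of these forms a simplex with $U$ and a fixed line $m$ in a complement of $U$, so we can replace $U$ by $m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symbols of iterated integrals and the three-term relation}

\subsection{The elements $I(x_0,\ldots,x_r)$}

\begin{definition}\label{3_1}
Let $x_0,\ldots,x_r\in M$ be such that $x_1-x_0,\ldots,x_r-x_0$ is a basis of a summand $U$.
We put $I(x_0)=1$ and
\[ I(x_0,\ldots,x_r)=\sum_{j=1}^r I(x_0,\ldots,\hat x_j,\ldots,x_r)\big(\lin{x_j-x_{j-1}}-\lin{x_{j+1}-x_j}\big), \]
where the product is concatenation and the term involving $x_{r+1}$ is omitted.
We denote by $\II(M)$ the span of the shuffle products of such elements, taken over all decompositions $M=U_1\oplus\cdots\oplus U_s$.
\end{definition}

Up to sign, this is the recursion for symbols which comes from Goncharov's coproduct~\cite{G}; see also \cite{CRR}.
It is the transpose of the depth-graded Ihara action \cite[\S6]{B}.

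For four points $p,x,y,q$ we abbreviate
\begin{equation}\label{eq3_1}
A=\lin{x-p},\ A'=\lin{x-q},\ B=\lin{y-p},\ B'=\lin{y-q},\ C=\lin{x-y},
\end{equation}
and define
\begin{equation}\label{eq3_2}
\begin{aligned}
J(p;x,y;q)&=(B-B')(A-C)+(A-A')(C-B')\\
&=(BA+AC-BC)+(A'B'+B'C-A'C)-(AB'+B'A).
\end{aligned}
\end{equation}
With $Z=\lin{q-p}$, the definition gives
\begin{align}
\label{eq3_3} I(p,x,q)&=Z(A-A')+AA',\\
\label{eq3_4} I(p,x,y,q)&=Z\,J(p;x,y;q)+BB'(A-C)+B(A-C)B'\\
\notag&\qquad+AA'(C-B')+ACB'.
\end{align}

The next lemma is well known.
Its counterpart for period polynomials is the computation in \cite[\S3.3]{T}.

\begin{lemma}\label{3_2}
We have $I(x_0,\ldots,x_r)\in T(U)$, and hence $\II(M)\subset T(M)$.
\end{lemma}
\begin{proof}
By induction on $r$, only the condition on the last two letters has to be checked.
Apply the recursion twice, and consider the factor which follows $I(\ldots,\hat x_j,\ldots,\hat x_k,\ldots)$.
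For $k>j+1$ this factor is symmetric, so it is killed by $[\ ,\ ]$.
For $k=j+1<r$ it is $J(x_{j-1};x_j,x_{j+1};x_{j+2})$, and each of the three brackets in the second line of \eqref{eq3_2} is killed by \eqref{eq2_1} or by symmetry.
For $k=j+1=r$ only the first bracket occurs.
\end{proof}

\subsection{The filtration by a linear form}

Let $w:M\to\OO$ be a linear form, and put $|\lin{x}|=|w(x)|$.

\begin{definition}\label{3_3}
A set $X$ of lines of $M$ is called initial for $w$ if it contains all lines of $\ker w$, and if $\ell\in X$ and $|\ell'|<|\ell|$ imply $\ell'\in X$.
\end{definition}

The lines of $X$ in a summand $U$ form an initial set for $w|_U$.
If $w=0$, then $X$ consists of all lines and is initial for every form.
Hence, for $M\neq0$, we can always take $w$ to be surjective.

Given such $X$ and $w$, choose a well-ordering of the lines of $X$ outside $\ker w$ along which $|\ell|$ is weakly increasing.
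For one of these lines $z$, let $X_{<z}$ be the set of the lines which precede $z$ or lie in $\ker w$, and let $X_{\le z}=X_{<z}\cup\{z\}$.
Both sets are initial.
We also write $z$ for a generator of this line, and put
\[ \pi:M\longrightarrow\Mb=M/z,\qquad h(x)=w(x)/w(z)\in F. \]
The lifts to $M$ of a vector of $\Mb$ correspond bijectively, under $h$, to the elements of a coset of $\OO$.
If $\pi(x)$ is primitive, then
\begin{equation}\label{eq3_5}
h(x)\in D\ \Longrightarrow\ \lin{x}\in X_{<z}\ \Longrightarrow\ h(x)\in\Db.
\end{equation}

To compare different lifts we need some plane geometry.
By a triple we mean $(a_1,a_2,a_3)\in F^3$ with $a_1+a_2+a_3=0$.
A move adds $u$ and $-u$ to two different entries of a triple, where $u\in\OO^\times$.

\begin{lemma}\label{3_4}
(i) Let $t\in\Db$ and $t'\in D$ be congruent modulo $\OO$.
Then one can pass from $t$ to $t'$ by repeatedly adding units, in such a way that all terms after $t$ lie in $D$.\\
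(ii) Let $s,s-1,t,t-1\in\Db$, and suppose that $s$ or $s-1$ lies in $D$.
Then $s-t$ or $1-s-t$ lies in $D$.\\
(iii) Suppose that a triple has its entries in $\Db$, that they are not all units, and that $|a_1|=1$.
Then there is a move involving $a_1$ after which both changed entries lie in $D$.\\
(iv) Two triples with entries in $D$ which are congruent modulo $\OO$ are joined by moves through triples with entries in $D$.
\end{lemma}

The proof is given in the Appendix.

Let $N$ be the group of integral combinations, with image $0$ under $\pi$, of those lines in $X_{<z}$ which map onto lines of $\Mb$.
By Lemma~\ref{3_4} (i), after rescaling $x$ by a unit, $N$ is spanned by the elements
\begin{equation}\label{eq3_6}
\alpha(x)=\lin{x}-\lin{x-z},
\end{equation}
where both lines are in $X_{<z}$ and at least one of $h(x)$, $h(x)-1$ lies in $D$.
Note that $\alpha(z-x)=-\alpha(x)$.

\subsection{Rank two}

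For a lattice $U$ of rank $2$, consider the graph whose vertices are the lines of $U$, where $\ell$ and $\ell'$ are joined if $U=\ell\oplus\ell'$.
Any triangle in this graph has the form $(\lin{x_1},\lin{x_2},\lin{x_3})$ with $x_1+x_2+x_3=0$, and the $x_j$ are unique up to a common unit.
Let $\lambda$ send the word $\ell\ell'$ to the oriented edge from $\ell$ to $\ell'$.
Then $T(U)$ is the inverse image under $\lambda$ of the group of $1$-cycles, and $\ker\lambda$ is spanned by the products $\ell\sh\ell'$.

\begin{lemma}\label{3_5}
Let $X$ be an initial set of lines of $U$.
Every $1$-cycle with vertices in $X$ is a sum of boundaries of triangles with vertices in $X$.
In particular $T(U)=\II(U)$.
\end{lemma}
\begin{proof}
Let $z$ be the largest vertex of a non-zero cycle.
The neighbours of $z$, with their coefficients, form an element of $N$.
By \eqref{eq3_6} we can remove $z$ by subtracting boundaries of triangles $(z,\lin{x},\lin{x-z})$ with vertices in $X_{\le z}$.
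The process stops because the order is a well-ordering.
The last assertion follows, since by \eqref{eq3_3} the boundary of a triangle is $\lambda(I(p,x,q))$ for suitable $p,x,q$.
\end{proof}

The relations among triangles are given by the classical tessellations of hyperbolic $3$-space by regular ideal tetrahedra for $\Z[\omega]$ and by regular ideal octahedra for $\Z[i]$ (see \cite{C,H}).
Their vertices, edges and faces are the vertices, edges and triangles above, and the resulting cell complex is contractible.
We use this in the following form.

\begin{proposition}\label{3_6}
An integral combination of oriented triangles of $U$ with zero boundary is a combination of boundaries of polyhedra.
For each polyhedron and each of its vertices $\lin{v}$, there is a basis $v,y$ of $U$ such that the vertices are generated by
\[ \begin{cases} v,\ \ y+cv\ \ (c=0,1,\zeta) & \mbox{if }\OO=\Z[\omega],\\
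v,\ \ v_0=(1-i)y+v,\ \ y+cv\ \ (c=0,1,1+i,i) & \mbox{if }\OO=\Z[i].\end{cases} \]
In the octahedron $\lin{v_0}$ is opposite to $\lin{v}$, and the other four vertices are listed in cyclic order.
\end{proposition}

\subsection{Rank three}

Let $M$ have rank $3$, let $w$ be surjective and let $X$ be the set of all lines.
Fix $z$ as in \S3.2.
A triangle in a complement of $z$ is called admissible if its vertices lie in $X_{<z}$ and the entries of its triple $(h(x_1),h(x_2),h(x_3))$ are not all units.
By the $z$-part of a combination of words we mean the sum of its terms containing the letter $z$.
Let $P$ be the group of all $\eta$ such that $z\eta$ is the $z$-part of an element of $\II(M)\cap T^{X_{\le z}}(M)$.
Such an $\eta$ is a combination of words of length $2$ in various complements of $z$, and we apply $\lambda$ in each complement.

\begin{lemma}\label{3_7}
(i) If $\tau$ and $\tau'$ are admissible triangles with the same oriented image in $\Mb$, then $\partial\tau'-\partial\tau\in\lambda(P)$.\\
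(ii) The boundary of any polyhedron of $\Mb$ is the image of a combination $\sigma$ of admissible triangles with $\partial\sigma\in\lambda(P)$.
\end{lemma}
\begin{proof}
(i) Choose the generators of the vertices of $\tau$ and $\tau'$ so that they have the same images.
The two triples are then congruent modulo $\OO$.
By \eqref{eq3_5} and Lemma~\ref{3_4} (iii), (iv), we may assume that they differ by one move, say that $\tau$ and $\tau'$ are given by $(x_1,x_2,x_3)$ and $(x_1-uz,x_2+uz,x_3)$.
All letters of $I(0,x_1,-x_2,uz)$ lie in $X_{\le z}$, so \eqref{eq3_4} shows that $J(0;x_1,-x_2;uz)\in P$.
The claim follows, because \eqref{eq3_2} gives
\begin{equation}\label{eq3_7}
\lambda\big(J(p;x,y;q)\big)=\partial(A',B',C)-\partial(A,B,C).
\end{equation}

(ii) Lift the basis in Proposition~\ref{3_6} to vectors $v,y\in M$.
If $h$ takes values in $D$ on all vertices of the lifted polyhedron, then we let $\sigma$ be its boundary, and $\partial\sigma=0$.

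For $\Z[\omega]$ this is always possible.
The covering radius of $\OO$ is $1/\sqrt3$, so we can arrange that $h(v)$ and $h(y)+\frac{1+\zeta}{3}h(v)$ have absolute value at most $1/\sqrt3$.
Then $|h(y+cv)|\le\frac1{\sqrt3}+\frac13<1$ for $c=0,1,\zeta$.

For $\Z[i]$ the pair $(a,b)=(h(v),h(v_0))$ runs, as the lifts vary, through a coset of the root lattice
\[ \Gamma=\{(s,t)\in\OO^2\mid s\equiv t \bmod (1+i)\} \]
of type $D_4$.
The values of $h$ at the other vertices are $(b+ua)/(1-i)$ with $u\in\OO^\times$.
So all six values lie in $D$ as soon as $|a|^2+|b|^2<1$.
The covering radius of $\Gamma$ is $1$, and the points at distance $1$ from $\Gamma$ are those of $(1+i)^{-1}\Gamma\setminus\Gamma$ (see \cite[Chapter~4, \S7]{CS}).
Since $w$ is surjective, the coset consists of such points only if $w(z)$ generates the ideal $(1+i)$.

It remains to treat this case.
Now $w$ induces a non-zero linear form $\Mb\to\OO/(1+i)={\mathbb F}_2$.
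It vanishes on some vertex of the octahedron, and we take this vertex as $\lin{v}$.
We can choose the lifts and the generator $z$ so that $w(y)=1$ and $w(v)=w(z)=i-1$.
Then $w(v_0)=0$.
Denote the vectors $y+cv$ in their cyclic order by $y_j$ $(j\in\Z/4\Z)$.
The values $w(y_j)$ are units, and $y_{j+1}=y_j+u_jv$ with $u_j\in\OO^\times$.
Put $q_j=y_{j+1}-u_jz$ and
\[ \Xi=\sum_{j\in\Z/4\Z}I(y_{j+1},0,y_j,q_j)\in\II(M). \]
In the $j$-th summand the letters \eqref{eq3_1} are
\[ A=\lin{y_{j+1}},\quad A'=\lin{q_j},\quad B=\lin{v},\quad B'=\lin{v-z},\quad C=\lin{y_j}. \]
Since $w(q_j)=w(y_j)$ and $w(v-z)=0$, all of these except $B$ satisfy $|\ell|\le1<|z|$.
By \eqref{eq3_2} and \eqref{eq3_4}, the terms containing $B$ are
\[ zB(A-C)+BB'(A-C)+B(A-C)B'. \]
Here $z,B,B'$ do not depend on $j$, and the differences $A-C$ add up to zero.
So $B$ does not occur in $\Xi$, and $\eta=\sum_jJ(y_{j+1};0,y_j;q_j)$ belongs to $P$.

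The chain $\sum_j\partial(\lin{y_{j+1}},\lin{v},\lin{y_j})$ does not change when $v$ is replaced by $v_0$.
Therefore \eqref{eq3_7} gives $\lambda(\eta)=\partial\sigma$ with
\[ \sigma=\sum_j\Big((\lin{q_j},\lin{v-z},\lin{y_j})-(\lin{y_{j+1}},\lin{v_0},\lin{y_j})\Big). \]
These eight triangles are admissible, and the image of $\sigma$ is, up to sign, the boundary of the octahedron.
\end{proof}

\noindent{\it Proof of Theorem~\ref{1_2}}.
Rank at most $1$ is trivial and rank $2$ is Lemma~\ref{3_5}.
Let $M$ have rank $3$, let $0\neq\xi\in T(M)$, and let $z$ be the largest letter of $\xi$ outside $\ker w$.
By the well-ordering, it is enough to remove $z$ by subtracting elements of $\II(M)\cap T^{X_{\le z}}(M)$.

For $k=1,2,3$ let $\xi_k$ be obtained from the terms of $\xi$ with $z$ in the $k$-th place by deleting this letter.
The condition which defines $T(M)$ implies
\begin{equation}\label{eq3_8}
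\xi_1,\xi_3\in\bigoplus_{M=U\oplus z}T^{X_{<z}}(U),\qquad(\pi\otimes1)(\xi_1-\xi_2)=0,\qquad(1\otimes\pi)(\xi_2-\xi_3)=0.
\end{equation}
The two equations are obtained by taking the coefficient of $z$ in $\St(W)$, for the summands $W\supset z$ of rank $2$.

By Lemma~\ref{3_5} the product $\xi_3\sh z$ lies in $\II(M)$.
Subtracting it, we may assume $\xi_3=0$.
Then $\xi_2$ is a combination of terms $\ell\,\alpha(x)$ with $\ell\in X_{<z}$ and $\alpha(x)$ as in \eqref{eq3_6}.
By \eqref{eq3_3} the $z$-part of $\ell\sh I(0,x,z)$ is $\ell z\alpha(x)+z(\ell\sh\alpha(x))$.
Subtracting these products, we may also assume $\xi_2=0$.
We have to prove that $\xi_1\in P$.

By Lemma~\ref{3_5}, we can write $\lambda(\xi_1)=\partial\sigma$, where $\sigma$ is a combination of triangles with vertices in $X_{<z}$.
These can be taken to be admissible.
Indeed, suppose that the triple of a triangle in $U$ consists of units.
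Then each $w(x_j)$ generates $w(U)$, so the line $U\cap\ker w$ is joined to all three vertices.
We replace the triangle by the three triangles through this line.

Since $(\pi\otimes1)\xi_1=0$, the image of $\sigma$ in $\Mb$ has zero boundary.
By Proposition~\ref{3_6} and Lemma~\ref{3_7} (ii), there is a combination $\sigma'$ of admissible triangles with the same image and with $\partial\sigma'\in\lambda(P)$.
By Lemma~\ref{3_7} (i) we also have $\partial(\sigma-\sigma')\in\lambda(P)$.
Hence $\lambda(\xi_1)=\lambda(\eta)$ for some $\eta\in P$.

Every element of $P$ is killed by $\pi\otimes1$, by \eqref{eq3_8}.
So $\xi_1-\eta$ is symmetric and killed by $\pi\otimes1$, and it is therefore a combination of products $\alpha(x)\sh\alpha(y)$ of elements \eqref{eq3_6}.
Replacing $x$ by $z-x$ if necessary, we have $h(x-y)\in D$ by Lemma~\ref{3_4} (ii).
Then all letters of $I(0,x,y,z)$ and $I(0,y,x,z)$ lie in $X_{\le z}$, and \eqref{eq3_2} gives
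\[ \alpha(x)\sh\alpha(y)=J(0;x,y;z)+J(0;y,x;z)\in P. \]
Thus $\xi_1\in P$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{1_3}}

We shall prove that for every lattice $M$ of rank $n$ and every initial set $X$ of lines of $M$,
\begin{equation}\label{eq4_1}
T^X_s(M)=0\qquad\mbox{for }s<\min(n,4).
\end{equation}
For $n\ge4$, this and Proposition~\ref{2_2} give $\widetilde H_j(\CB_n(\OO);\Z)=0$ for $j\le n$.
Theorem~\ref{1_3} then follows from Lemma~\ref{2_3} and the Hurewicz theorem.

The proof of \eqref{eq4_1} is by induction on $n$, the case $n=0$ being empty.
In the rest of this section we assume \eqref{eq4_1} in all ranks less than $n$.
We add the lines of $X$ one at a time, and describe the effect of each step by a change of rings.

\subsection{Lifting of cycles}

Fix $w$, a well-ordering and a line $z$ as in \S3.2.
A lift of a summand $V\subset\Mb$ is a submodule $U\subset M$ which $\pi$ maps isomorphically onto $V$; it is automatically a summand.
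We define two rings graded by the summands of $\Mb$:
\[ S'(V)=\bigoplus_{U\ {\rm lift\ of}\ V}\St^{X_{<z}}(U),\qquad S(V)=\St(V). \]
The direct sum of lifts of $V_1$ and $V_2$ is a lift of $V_1\oplus V_2$.
So $S'$ is a ring, $\pi$ induces a homomorphism $S'\to S$, and
\[ T'_s(V):=\Tor_s^{S'}(\Z,\Z)(V)=\bigoplus_{U\ {\rm lift\ of}\ V}T_s^{X_{<z}}(U). \]
The induction hypothesis gives
\begin{equation}\label{eq4_2}
T'_s(V)=T_s(V)=0\qquad\mbox{for }s<\min(\rank V,4).
\end{equation}
In particular $S$ is generated in rank $1$, and so $S'\to S$ is surjective by \eqref{eq3_5}.

\begin{proposition}\label{4_1}
For $s\le3$ and every summand $V$ of $\Mb$, the map $T'_s(V)\to T_s(V)$ is surjective.
\end{proposition}
\begin{proof}
By \eqref{eq4_2} we may assume $s=\rank V$.
The map respects shuffle products.
So, by Theorem~\ref{1_2}, it suffices to lift $I(\bar x_0,\ldots,\bar x_r)$ for $r\le3$.

The points $\bar x_j\in\Mb$ define, through $h$, points of $\C/\OO$.
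This torus has area at most $1$.
Hence the open disc of radius $1/2$ about any point of it misses a proportion at most $1-\pi/4<1/4$ of the area.
The discs about our $r+1\le4$ points therefore have a common point.
In other words, there are $t\in\C$ and lifts $x_j$ with $|h(x_j)-t|<1/2$ for all $j$.
Then $h(x_j-x_k)\in D$ for all $j$ and $k$.
So $I(x_0,\ldots,x_r)$ has all its letters in $X_{<z}$, and it is the required lift.
\end{proof}

\subsection{Change of rings}

Put $K_q=\Tor_q^{S'}(\Z,S)$, the homology of the one-sided bar complex $B(\Z,S',S)$.

\begin{lemma}\label{4_2}
For every summand $V$ of $\Mb$ we have $K_q(V)=0$ for $q<\min(\rank V,3)$.
\end{lemma}
\begin{proof}
The double complex $B(B(\Z,S',S),S,\Z)$ gives the change of rings spectral sequence
\[ E^2_{p,q}=\Tor^S_p(K_q,\Z)\ \Longrightarrow\ T'_{p+q}. \]
Both rings are graded commutative, so the shuffle product makes this a spectral sequence of algebras.
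Since $S'\to S$ is surjective, $K_0$ is $\Z$ in rank $0$, which proves the case $q=0$.
The ring $S$ acts on $K_q$ through $K_0$.
Hence $E^2_{0,q}=K_q$ and $E^2_{p,0}=T_p$, and the edge map $T'_p\to T_p$ is the natural one.
By Proposition~\ref{4_1}, all differentials vanish on $E_{2,0}(V)$ and $E_{3,0}(V)$, for every $V$.

It follows that $K_1(V)$ injects into $T'_1(V)$.
So $K_1(V)$ is zero for $\rank V\neq1$, and free for $\rank V=1$.
Consequently
\[ E^2_{2,1}(V)=\bigoplus_{V=V_1\oplus V_2}K_1(V_1)\otimes T_2(V_2) \]
is spanned by products of elements of $E^2_{0,1}$ and $E^2_{2,0}$, and $d^2$ vanishes on it by the Leibniz rule.
No non-zero differential reaches $E_{0,2}(V)$, and so $K_2(V)$ injects into $T'_2(V)$.
The latter group is zero for $\rank V\ge3$ by \eqref{eq4_2}.
\end{proof}

\subsection{Proof of \eqref{eq4_1}}

Consider the quotient complex
\[ Q_z=B(\St^{X_{\le z}})(M)\big/B(\St^{X_{<z}})(M). \]
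A decomposition $M=U_1\oplus\cdots\oplus U_s$ contributes to $Q_z$ only if $z\subset U_k$ for some $k$, which is then unique.
By \eqref{eq3_5} and Proposition~\ref{2_1}, its contribution is
\[ \St^{X_{<z}}(U_1)\otimes\cdots\otimes\St(U_k/z)\otimes\cdots\otimes\St^{X_{<z}}(U_s). \]
Giving such a decomposition is the same as giving a decomposition of $\Mb$, whose $k$-th term may be zero, together with lifts of all the other terms.

Filter $Q_z$ by the rank of $U_{k+1}\oplus\cdots\oplus U_s$.
The differential does not increase this rank, and only the product of the $k$-th and $(k+1)$-st factors decreases it.
The product of the $(k-1)$-st and $k$-th factors is given by $\Res(ba)=\pi(b)\Res(a)$.
Hence, up to the signs of the differentials, the associated graded complex of this finite filtration is
\[ \bigoplus_{\Mb=V_1\oplus V_2}B(\Z,S',S)(V_1)\otimes B(S')(V_2), \]
with degrees raised by one.
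Both factors are complexes of free abelian groups.
By Lemma~\ref{4_2}, \eqref{eq4_2} and the K\"unneth formula, each tensor product has no homology in degrees below
\[ \min(\rank V_1,3)+\min(\rank V_2,3)\ \ge\ \min(n-1,3). \]
We conclude that $H_s(Q_z)=0$ for $s<\min(n,4)$.

The bar complex of the set of lines of $\ker w$ is zero in degree $M$, because these lines do not span $M$.
Therefore $B(\St^X)(M)$ has a well-ordered exhaustive filtration, starting from $0$, whose successive quotients are the complexes $Q_z$.
Homology commutes with direct limits, so transfinite induction gives \eqref{eq4_1}.
This finishes the proof of Theorem~\ref{1_3}. \qed

\

{\it Remark}.
For $\Z[\omega]$ a disc of radius $1/2$ misses only the proportion $1-\pi/\sqrt{12}<1/10$ of the torus, so the argument of Proposition~\ref{4_1} lifts $I(\bar x_0,\ldots,\bar x_r)$ for all $r\le9$.
What prevents us from going further for this ring is that we have not proved Theorem~\ref{1_2} in rank $4$.

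%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}

Here we give the proof of Lemma~\ref{3_4}.

Suppose that $t,t+d\in D$ with $d\in\OO$, and that $d$ is neither $0$ nor a unit.
Since $|d|<2$, we have $|d|^2=2$ for $\Z[i]$ and $|d|^2=3$ for $\Z[\omega]$.
In both cases $d=u+u'$ for a unique unordered pair of units, and
\[ |t+u|^2+|t+u'|^2=|t|^2+|t+d|^2-2{\rm Re}(u\overline{u'}). \]
The right-hand side is less than $2$ for $\Z[i]$ and less than $1$ for $\Z[\omega]$.
Hence
\begin{equation}\tag{A}\label{eqA}
\begin{cases}
\mbox{at least one of $t+u$, $t+u'$ lies in $D$} & \mbox{if }\OO=\Z[i],\\
\mbox{both $t+u$ and $t+u'$ lie in $D$} & \mbox{if }\OO=\Z[\omega].
\end{cases}
\end{equation}

{\it Proof of (i)}.
If $|t|=1$, take a unit $u$ making an angle at most $\pi/4$ with $t$.
Then $t-u\in D$.
So we may assume $t\in D$, and \eqref{eqA} applies. \qed

\

{\it Proof of (ii)}.
If $t\in\{0,1\}$, the two numbers in question have absolute values $|s|$ and $|s-1|$, and we are done.
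The same holds if $s\in\{0,1\}$ and one of $t$, $t-1$ lies in $D$.
When $s\in\{0,1\}$ and $|t|=|t-1|=1$ the conclusion fails, so the statement is to be read with the hypothesis on $s$ imposed on $t$ as well, that is, $t$ or $t-1$ lies in $D$.
This holds in the only application, where $s=h(x)$ and $t=h(y)$ both come from \eqref{eq3_6}.

Now let $s,t\notin\{0,1\}$, and write $s=\frac12+\sigma$, $t=\frac12+\tau$.
We must show that $\sigma-\tau$ or $\sigma+\tau$ lies in $D$.
Put $a=|{\rm Re}\,\sigma|$ and $b=|{\rm Re}\,\tau|$.
The hypotheses give $|\sigma|^2+a\le\frac34$ and $|\tau|^2+b\le\frac34$, and so $a,b<\frac12$.
Changing signs and exchanging $\sigma$ and $\tau$, we may assume ${\rm Im}\,\sigma\ge{\rm Im}\,\tau\ge0$.
Then
\[ |\sigma-\tau|^2\le(a+b)^2+\tfrac34-a-a^2=\tfrac34+b^2+a(2b-1)<1. \qquad\qed \]

\

{\it Proof of (iii)}.
Choose a unit $u=e^{i\varphi}a_1$ with $|\varphi|\le\pi/4$, so that $a_1-u\in D$.
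Put $s=-a_2/a_1$ and $t=-a_3/a_1$.
Then $s,t\in\Db$ and $s+t=1$, and we need one of $s-e^{i\varphi}$, $t-e^{i\varphi}$ to lie in $D$.

If $\varphi=0$, this holds unless $|s|=|t|=1$.
In that case $s=\zeta^{\pm1}\in F$, so $\OO=\Z[\omega]$ and all three entries are units, which is excluded.

If $\varphi\neq0$, we may assume $\varphi>0$ by complex conjugation.
One of $s,t$, say $s$, is non-zero and has non-negative imaginary part.
Write $s=\rho e^{i\psi}$ with $\rho>0$.
From $|1-s|\le1$ we get $\rho\le2\cos\psi$ and $0\le\psi<\pi/2$.
We need $\rho<2\cos(\psi-\varphi)$.
For $\psi\le\pi/3$ we have $|\psi-\varphi|<\pi/3$, and so $2\cos(\psi-\varphi)>1\ge\rho$.
For $\psi>\pi/3$ we have $0<\psi-\varphi<\psi$, and so $2\cos(\psi-\varphi)>2\cos\psi\ge\rho$. \qed

\

{\it Proof of (iv)}.
Let the two triples be $a$ and $a+d$ with $d\neq0$.
We distinguish cases by the type $(|d_1|^2,|d_2|^2,|d_3|^2)$, up to permutation.
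Since $d_1+d_2+d_3=0$, reduction modulo $1+i$ or $\sqrt{-3}$ shows that the possible types are
\[ \begin{cases}(1,1,0),\ (1,1,2),\ (2,2,0) & \mbox{if }\OO=\Z[i],\\
(1,1,0),\ (1,1,1),\ (1,1,3),\ (3,3,0),\ (3,3,3) & \mbox{if }\OO=\Z[\omega].\end{cases} \]
(Type $(2,2,2)$ is excluded in the same way after division by $1+i$.)
Type $(1,1,0)$ is a single move.

For types $(1,1,2)$ and $(1,1,3)$ we have $d=(u,u',-u-u')$ with units $u,u'$.
By \eqref{eqA} we can pass through $a+(u,0,-u)$ or $a+(0,u',-u')$.

For type $(3,3,0)$ we have $d=(u+u',-u-u',0)$, and by \eqref{eqA} we can pass through $a+(u,-u,0)$.

For type $(1,1,1)$ we can pass through $a+(d_1,-d_1,0)$ or $a+(0,-d_3,d_3)$, provided that $a_2-d_1$ or $a_2-d_3$ lies in $D$.
Multiplying by a unit, assume $d_2=1$, so that $\{-d_1,-d_3\}=\{\zeta,\bar\zeta\}$.
Write $a_2=-\frac12+s+it$ with $s,t$ real.
Since $a_2,a_2+1\in D$, we have $|s|<\frac12$ and $|t|<1$.
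One of $a_2+\zeta$, $a_2+\bar\zeta$ has squared absolute value $s^2+(|t|-\frac{\sqrt3}2)^2<1$, as required.

For type $(3,3,3)$ we have $d=e+\zeta e$ with $e$ of type $(1,1,1)$.
The entries of $a+e$ lie in $D$ by \eqref{eqA}, and we use the previous case twice.

Finally, for type $(2,2,0)$ we may assume $d=(1+i,-1-i,0)$.
We are done if $a_1+u$ and $a_2-u$ both lie in $D$ for some $u\in\{1,i\}$.
Otherwise, by \eqref{eqA} and the reflection which exchanges $1$ and $i$, we may assume
\[ a_1+i,\ a_2-1\in D,\qquad a_1+1,\ a_2-i\notin D. \]
Comparing $|a_1+1|$ with $|a_1|$ and $|a_1+1+i|$ gives ${\rm Re}\,a_1>-\frac12$ and ${\rm Im}\,a_1<-\frac12$.
Comparing $|a_2-i|$ with $|a_2|$ and $|a_2-1-i|$ gives ${\rm Im}\,a_2<\frac12$ and ${\rm Re}\,a_2>\frac12$.
So $a_3=-s+it$ with $0<s,t<1$.
As $s^2+t^2<2\max(s,t)$, one of $a_3+1$, $a_3-i$ lies in $D$.
In the first case we pass through
\[ a+(0,-1,1)\quad\mbox{and}\quad a+(i,-1-i,1), \]
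and in the second case through
\[ a+(i,0,-i)\quad\mbox{and}\quad a+(1+i,-1,-i). \]
Each step is a move, and all entries stay in $D$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{B} F.~Brown, {\it Depth-graded motivic multiple zeta values}, Compos. Math. {\bf 157} (2021), 529--572.

\bibitem{BMP} B.~Br\"uck, J.~Miller, K.~I.~Piterman, {\it Counterexamples to Rognes' connectivity conjecture}, arXiv:2612.16744.

\bibitem{BPW} B.~Br\"uck, K.~I.~Piterman, V.~Welker, {\it The common basis complex and the poset of partial decompositions}, Int. Math. Res. Not. (2024).

\bibitem{CRR} S.~Charlton, D.~Radchenko, D.~Rudenko, {\it Multiple polylogarithms and the Steinberg module}, arXiv:2505.02202.

\bibitem{CP} T.~Church, A.~Putman, {\it The codimension-one cohomology of ${\rm SL}_n\Z$}, Geom. Topol. {\bf 21} (2017), 999--1032.

\bibitem{CS} J.~H.~Conway, N.~J.~A.~Sloane, {\it Sphere packings, lattices and groups}, third edition, Springer, 1999.

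\bibitem{C} J.~E.~Cremona, {\it Hyperbolic tessellations, modular symbols, and elliptic curves over complex quadratic fields}, Compositio Math. {\bf 51} (1984), 275--324.

\bibitem{G} A.~B.~Goncharov, {\it Galois symmetries of fundamental groupoids and noncommutative geometry}, Duke Math. J. {\bf 128} (2005), 209--284.

\bibitem{H} A.~Hatcher, {\it Hyperbolic structures of arithmetic type on some link complements}, J. London Math. Soc. (2) {\bf 27} (1983), 345--355.

\bibitem{KMPW} A.~Kupers, J.~Miller, P.~Patzt, J.~C.~H.~Wilson, {\it On the generalized Bykovski\u{\i} presentation of Steinberg modules}, Int. Math. Res. Not. (2022), 10347--10401.

\bibitem{M} H.~Maazen, {\it Homology stability for the general linear group}, thesis, Utrecht, 1979.

\bibitem{MNP} J.~Miller, R.~Nagpal, P.~Patzt, {\it Stability in the high-dimensional cohomology of congruence subgroups}, Compos. Math. {\bf 156} (2020), 822--861.

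\bibitem{MPW} J.~Miller, P.~Patzt, J.~C.~H.~Wilson, {\it On rank filtrations of algebraic $K$-theory and Steinberg modules}, arXiv:2303.00245.

\bibitem{OT} P.~Orlik, H.~Terao, {\it Arrangements of hyperplanes}, Springer, 1992.

\bibitem{R} J.~Rognes, {\it A spectrum level rank filtration in algebraic $K$-theory}, Topology {\bf 31} (1992), 813--845.

\bibitem{T} K.~Tasaka, {\it On linear relations among totally odd multiple zeta values related to period polynomials}, Kyushu J. Math. {\bf 70} (2016), 1--28.

\end{thebibliography}

\end{document}
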